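\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathrm{B}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\area}{area}

\title{A short proof of the conformal invariance of competitive erosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In competitive erosion, blue and red random walkers take turns capturing the first vertex of the other color that they meet. Ganguly and Peres proved that, on a fine discretization of a smooth simply connected planar domain, the stationary interface lies close to a hyperbolic geodesic. We give a short, self-contained proof. It rests on a one-step inequality for the discrete $H^{-1}$ norm that holds on every finite connected graph, and it uses no estimates for internal DLA, heat kernels or reflected Brownian motion. The proof also gives a smaller error probability and allows point sources at the boundary, as in Propp's original prediction.
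\end{abstract}

\maketitle
\tableofcontents

\section{The dynamics of the interface}

Propp's \emph{competitive erosion} is specified by a finite connected graph with vertex set $V$, two probability measures $\mu_\B,\mu_\R$ on $V$ called the sources, and an integer $1\le k<N:=|V|$. A state is a set $S\subset V$ of $k$ vertices. These are blue, and the others are red. Given $S_t$, a simple random walk with initial law $\mu_\B$ runs until it is at a vertex $X_t\notin S_t$. An independent walk with initial law $\mu_\R$ then runs until it is at a vertex $Y_t\in S_t\cup\{X_t\}$. The next state is defined by
\begin{equation}\label{step}
\one_{S_{t+1}}=\one_{S_t}+\one_{X_t}-\one_{Y_t}.
\end{equation}

\subsection{Conformal invariance}
Propp predicted that if the graph approximates a planar domain and the sources are two boundary points, then the colors separate along a level line of the Neumann Green function with poles at these points. Such lines are hyperbolic geodesics, so conformal maps preserve them as a family. Ganguly, Levine, Peres and Propp \cite{GLPP} established the analogous statement on a cylinder. Ganguly and Peres \cite{GP} treated smooth simply connected domains, with each source spread over a small disc. Our purpose is to give a simpler proof of their theorem.

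\subsection{Setup and main result}
Let $\U\subset\mathbb C$ be a bounded simply connected domain whose boundary is an analytic curve. Fix distinct points $x_\B,x_\R\in\partial\U$, and a conformal map $\psi$ of $\U$ onto the unit disc with $\psi(x_\B)=-i$ and $\psi(x_\R)=i$. This map extends conformally to a neighborhood of $\overline\U$ \cite[Proposition 3.1]{Pom}, and so it is bi-Lipschitz. Put
\[
h=\frac1\pi\log\Bigl|\frac{\psi-i}{\psi+i}\Bigr|.
\]
For $\alpha\in(0,1)$ let $\U_{(\alpha)}=\{z\in\U:h(z)\ge\beta(\alpha)\}$, where $\beta(\alpha)$ is chosen so that this set has area $\alpha\area(\U)$.

The graph $\U_n$ has vertex set $V=\U\cap\frac1n\mathbb Z^2$, and its edges are the lattice edges contained in $\U$. Fix $\alpha$ and take $k=\lfloor\alpha N\rfloor$. For $0<\e<\min(\alpha,1-\alpha)$, let
\[
\cG_\e=\{S:\ \U_{(\alpha-\e)}\cap V\subset S\subset\U_{(\alpha+\e)}\}.
\]

\begin{thm}[Main result]\label{main}
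Given $\U,x_\B,x_\R,\alpha$ and $\e$, there are $\delta_0>0$ and $n_0$ with the following property. Let $n\ge n_0$, and let $\mu_\B$ and $\mu_\R$ be supported within distance $\delta_0$ of $x_\B$ and $x_\R$ respectively. Then every stationary distribution $\pi$ of competitive erosion on $\U_n$ satisfies
\[
\pi(\cG_\e)\ge1-\exp(-n^{7/6}).
\]
\end{thm}

The main theorem of \cite{GP} is the bound $\pi(\cG_\e)\ge1-e^{-cn}$ for $\alpha\le1/2$, small $\delta$ and large $n=2^m$. There the sources are uniform on lattice discs of radius $\delta/4$, centered at distance $\delta+O(1/n)$ from $x_\B$ and $x_\R$. Theorem \ref{main} contains this statement as soon as $\delta<\delta_0/2$. The stationary distribution is in fact unique (Appendix \ref{unique}), but the proof does not use this.

\subsubsection{A statistical version on general graphs}
On any finite connected graph, let $Lf(x)=\sum_{y\sim x}(f(x)-f(y))$. The \emph{Green function} of the sources is the solution $g$ of
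\[
Lg=\mu_\B-\mu_\R,
\]
which is unique up to an additive constant. Let $S^*$ consist of $k$ vertices with the largest values of $g$, ties being broken arbitrarily. The \emph{deficit} of a state $S$ is
\[
D(S)=\sum_{x\in S^*}g(x)-\sum_{x\in S}g(x)\ge0.
\]
Let $\cR$ be the largest effective resistance between two vertices.

\begin{thm}\label{stat}
On any finite connected graph, for any sources, any stationary distribution $\pi$ and any $0<a\le1$,
\[
\pi(D\ge2aN\cR)\le44\,a^{-2}e^{-a^2N/2}.
\]
\end{thm}

\subsection{Comparison with earlier work}
We keep the two-stage plan of \cite{GLPP,GP}: first show that few vertices have the wrong color, and then that none do, away from the interface. The function $g$, the weight $\sum_{x\in S}g(x)$ and the role of $S^*$ also come from those papers.

Both stages are carried out differently. In \cite{GP} the weight is itself the Lyapunov function. Bounding its drift requires a case analysis of the colored clusters, Beurling-type estimates, and a quantitative Rayleigh principle for glued networks. All of this is replaced here by Lemma \ref{drift}. The second stage of \cite{GP} uses inner and outer bounds for internal DLA, which we replace by two short lemmas and a counting argument. Finally, the convergence of $g$ is obtained in \cite{GP2} from a local limit theorem for reflected Brownian motion. We prove what we need by comparing energies.

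Several of our tools are borrowed. Lemma \ref{drift} is a random, discrete counterpart of the monotonicity of Stefan-type problems in $H^{-1}$, which goes back to Br\'ezis \cite{Bre}. The passage from drift to an exponential moment follows Hajek \cite{Haj}. Lemma \ref{screen} is a Caccioppoli estimate. The principle behind it, that a walk rarely travels far inside a small set, also drives the outer bounds for internal DLA in \cite{JLS,DLYY}. Appendix \ref{greenproofs} uses the method of random paths \cite{LP}, the flux discretization of finite volume schemes, and the Courant--Lebesgue length--area argument.

\section{Remarks and open questions}

Theorem \ref{main} applies when the sources are point masses at vertices nearest to $x_\B$ and $x_\R$. This is Propp's original setting, which was left open in \cite{GP}. Mesh sizes need not be dyadic.

We have not tried to optimize the exponent $7/6$, and we do not know the true order of $\log\pi(\cG_\e^c)$. For deficits of order $n^2$, Theorem \ref{stat} gives $\exp(-cn^2/\log^2n)$, which is slightly weaker than the auxiliary statistical theorem of \cite{GP}. Its advantage is that it also controls much smaller deficits, and this is what shortens the second stage.

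Our inequality uses the fact that there are only two colors. For a related continuum model with many competing droplets, and conjectures on its lattice version, see \cite{VW}.

\section{Outline and organization of the proof}

We measure the distance from $\one_S$ to a fixed profile $\sigma$ in the $H^{-1}$ norm. The drift of the squared distance has three parts: the difference of the weights of $S$ and $\sigma$, a noise term of size at most $\cR$, and a term involving the occupation measures of the walkers. The third part has a favorable sign, simply because each walker moves only through its own color. One choice of $\sigma$ then gives Theorem \ref{stat} (Section \ref{secstat}). Another shows that a vertex well inside $S^*$ cannot remain red for long.

On $\U_n$ we have $\cR=O(\log n)$ and $g\approx h$ (Section \ref{secgreen}). So there are few red vertices well inside $\U_{(\alpha)}$, and a red walker very rarely gets there. To capture a vertex that lies deeper still, a red walker must pass through order $n$ such red vertices. None of them remains red for long, so order $n$ rare events must have happened recently. This proves Theorem \ref{main} (Sections \ref{secmain} and \ref{seclem}). The estimates of Section \ref{secgreen} are proved in Appendix \ref{greenproofs}.

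\subsection{Notation and conventions}
Write $\langle f,f'\rangle=\sum_xf(x)f'(x)$ and $\osc f=\max f-\min f$. The energy of $f$ is
\[
\cE(f)=\langle f,Lf\rangle=\sum_{xy}(f(x)-f(y))^2,
\]
where $\sum_{xy}$ runs over unoriented edges. If $\xi:V\to\mathbb R$ has sum zero, then $L^{-1}\xi$ is defined up to a constant, and
\[
\|\xi\|^2=\langle\xi,L^{-1}\xi\rangle=\cE(L^{-1}\xi)
\]
defines a Euclidean norm, the $H^{-1}$ norm. By definition $\cR=\max_{x,y}\|\one_x-\one_y\|^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
|\langle\xi,f\rangle|\le\|\xi\|\,\cE(f)^{1/2},\qquad\text{and so}\qquad(\osc f)^2\le\cR\,\cE(f).
\end{equation}
By convexity of the norm,
\begin{equation}\label{mass}
\|\nu-\nu'\|\le m\sqrt\cR\qquad\text{if $\nu,\nu'\ge0$ both have total mass $m$.}
\end{equation}
In particular $\cE(g)\le\cR$.

We write $\P_S$ and $\E_S$ for the chain started at $S$, and $B(x,\ell)$ for the closed ball in the graph metric. Positive constants $c,C$ may change from line to line. Neither they nor the meaning of ``large $n$'' depend on the sources.

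\section{Proof of Theorem \ref{stat}}\label{secstat}

\subsection{The main inequality}
Fix a state $S$, and let $\nu_\B,\nu_\R$ be the laws of $X_0,Y_0$ under $\P_S$. Let $\deg(x)u_\B(x)$ be the expected number of steps that the first blue walker takes out of $x$, and define $u_\R$ in the same way for the first red walker. Then
\begin{equation}\label{supp}
u_\B,u_\R\ge0,\qquad u_\B=0\text{ off }S,\qquad u_\R=0\text{ on }S.
\end{equation}
Counting arrivals at $x$ and departures from $x$ gives $\mu_\B(x)+\sum_{y\sim x}u_\B(y)=\deg(x)u_\B(x)+\nu_\B(x)$, and likewise for red. That is,
\begin{equation}\label{exit}
\nu_\B=\mu_\B-Lu_\B,\qquad\nu_\R=\mu_\R-Lu_\R.
\end{equation}

\begin{lem}\label{drift}
Let $\sigma:V\to\mathbb R$ have sum $k$, with $\sigma\le1$ on $S$ and $\sigma\ge0$ off $S$. Then
\[
\E_S\|\one_{S_1}-\sigma\|^2\le\|\one_S-\sigma\|^2-2\langle\sigma-\one_S,g\rangle+\cR.
\]
\end{lem}

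\begin{proof}
Put $\xi=\one_S-\sigma$. By \eqref{step},
\[
\E_S\|\one_{S_1}-\sigma\|^2=\|\xi\|^2+2\langle L^{-1}\xi,\nu_\B-\nu_\R\rangle+\E_S\|\one_{X_0}-\one_{Y_0}\|^2.
\]
The last term is at most $\cR$. By \eqref{exit}, the middle term equals $2\langle\xi,g-u_\B+u_\R\rangle$. Since $\xi\ge0$ on $S$ and $\xi\le0$ off $S$, \eqref{supp} gives $\langle\xi,-u_\B+u_\R\rangle\le0$.
\end{proof}

\subsection{Concentration of the deficit}
\begin{proof}[Proof of Theorem \ref{stat}]
Extend the deficit to functions by $D(\sigma)=\langle\one_{S^*}-\sigma,g\rangle$. Let $\Delta=aN\cR$ and
\[
K=\Bigl\{\sigma\in[0,1]^V:\sum_x\sigma(x)=k,\ D(\sigma)\le\Delta\Bigr\},\qquad F(S)=\cR^{-1/2}\min_{\sigma\in K}\|\one_S-\sigma\|.
\]
In one step $F$ changes by at most $1$. If $D(S)\le\Delta$ then $F(S)=0$. If $D(S)>\Delta$, let $\sigma$ attain the minimum. We claim that
\begin{equation}\label{sandwich}
a\cR F(S)\le D(S)-\Delta\le\langle\sigma-\one_S,g\rangle\le\cR F(S).
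\end{equation}
The second inequality holds because $\sigma\in K$, and the third follows from \eqref{cs} and $\cE(g)\le\cR$. For the first, take $s=(D(S)-\Delta)/D(S)$. Then $(1-s)\one_S+s\one_{S^*}\in K$, so \eqref{mass} gives $F(S)\le sN\le N(D(S)-\Delta)/\Delta$.

Suppose that $F=F(S)\ge1/a$. By Lemma \ref{drift} and \eqref{sandwich},
\[
\E_SF(S_1)^2\le F^2-2aF+1\le(F-a/2)^2,
\]
and hence $\E_SF(S_1)\le F-a/2$. Hoeffding's lemma \cite{Hoe} states that $\E e^{\lambda Z}\le e^{\lambda\E Z+\lambda^2/2}$ when $|Z|\le1$. With $\lambda=a/2$ it gives $\E_Se^{aF(S_1)/2}\le e^{-a^2/8}e^{aF/2}$. If instead $F<1/a$, then $e^{aF(S_1)/2}\le e$. Averaging over $S\sim\pi$, we obtain
\[
\E_\pi e^{aF/2}\le e^{-a^2/8}\,\E_\pi e^{aF/2}+e,\qquad\text{so}\qquad\E_\pi e^{aF/2}\le\frac{16e}{a^2}\le\frac{44}{a^2}.
\]
By \eqref{sandwich}, $D(S)\ge2\Delta$ implies $F(S)\ge aN$. Markov's inequality completes the proof.
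\end{proof}

\section{Estimates for the Green function}\label{secgreen}

We need two deterministic facts about $\U_n$. Write $[t]_M=\max(-M,\min(t,M))$, and note that $[h]_M$ is continuous on $\overline\U$.

\begin{lem}\label{res}
For large $n$, the graph $\U_n$ is connected and $\cR\le C\log n$.
\end{lem}

\begin{prop}\label{green}
Given $M,\eta>0$, there is $\delta_0>0$ such that the following holds for large $n$. If the sources are supported within $\delta_0$ of $x_\B$ and $x_\R$ respectively, then the additive constant in $g$ can be chosen so that $|[g]_M-[h]_M|\le\eta$ on $V$.
\end{prop}

\section{Proof of Theorem \ref{main}}\label{secmain}

The following two lemmas are proved in Section \ref{seclem}. The first bounds the time for which a vertex can keep the wrong color. The second says that a walker rarely penetrates a region where its own color is scarce.

\begin{lem}\label{clean}
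Suppose that $\sum_{y\in S^*}(g(x)-g(y))_+\ge\cR$. Then, for every state $S$,
\[
\P_S(x\notin S_t\text{ for all }0\le t\le2N^3)\le2^{-N}.
\]
If $\sum_{y\notin S^*}(g(y)-g(x))_+\ge\cR$, the same bound holds with $x\in S_t$ in place of $x\notin S_t$.
\end{lem}

\begin{lem}\label{screen}
Assume that all degrees are at most $4$. Let $m\ge1$ and $r=\lceil\sqrt{8m\cR}\,\rceil$. If $\mu_\R(B(x,\ell))=0$ and $|B(x,\ell)\setminus S|\le m$, then
\[
\P_S(Y_0=x)\le16\,\cR\,2^{-\ell/r}.
\]
If $\mu_\B(B(x,\ell))=0$ and $|B(x,\ell)\cap S|\le m$, the same bound holds for $\P_S(X_0=x)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\beta=\beta(\alpha)$ and $M=|\beta|+1$. Choose $0<\eta<1/10$ with $\beta(\alpha+\e)\le\beta-9\eta$ and $\beta+9\eta\le\beta(\alpha-\e)$, and put
\[
V_j=\{x\in V:h(x)\ge\beta+j\eta\},\qquad|j|\le9.
\]
If $V_9\subset S\subset V_{-9}$, then $S\in\cG_\e$. We will show that
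\begin{equation}\label{goal}
\pi(V_9\not\subset S)\le\exp(-cn^{6/5}/\log n).
\end{equation}
Exchanging the colors, and replacing $V_j$ by $V\setminus V_{-j}$, gives the same bound for $\pi(S\not\subset V_{-9})$ by the same argument. The two bounds imply the theorem.

\smallskip
\emph{Step 1: the level sets.} Take $\delta_0$ from Proposition \ref{green}, and decrease it so that $\mu_\B(V_9)=1$ and $\mu_\R(V_{-9})=0$. Then
\[
g\ge\beta+(j-1)\eta\ \text{ on }V_j,\qquad g<\beta+(j+1)\eta\ \text{ off }V_j.
\]
For large $n$, comparing areas gives $|V_1|<k<|V_{-1}|$. So $\gamma=\min_{S^*}g$ satisfies $|\gamma-\beta|\le2\eta$. It follows that $g\ge\gamma+\eta$ on $V_4$, that $V_4\subset S^*$, and that
\begin{equation}\label{few}
D(S)=\sum_{x\in S\triangle S^*}|g(x)-\gamma|\ge\eta\,|V_4\setminus S|.
\end{equation}
If $x\in V_8$ and $y\in V_4\setminus V_5$, then $g(x)-g(y)\ge\eta$. There are at least $cn^2$ such $y$, and $\cR\le C\log n$. Hence Lemma \ref{clean} applies to every $x\in V_8$. Finally, by uniform continuity of $[h]_M$, we can fix $\ell=\lfloor cn\rfloor$ so that
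\begin{equation}\label{ball}
B(x,\ell)\subset V_{j-1}\qquad\text{for }x\in V_j,\ j=8,9.
\end{equation}

\smallskip
\emph{Step 2: three likely events.} Run the chain from $\pi$, and let $T=2N^3$ and $a=n^{-2/5}$. Call the time $t$ an \emph{intrusion} if $D(S_t)<2aN\cR$ and $Y_t\in V_8$. Consider the following events.
\begin{enumerate}
\item[(i)] $D(S_t)<2aN\cR$ for all $t\le2T$.
\item[(ii)] Each vertex of $V_8$ is blue at some time in $[0,T]$, and also at some time in $[T,2T]$.
\item[(iii)] Fewer than $\ell$ of the times $t<2T$ are intrusions.
\end{enumerate}
By Theorem \ref{stat} and stationarity, (i) fails with probability at most $\exp(-cn^{6/5})$. By Lemma \ref{clean}, (ii) fails with probability at most $2N2^{-N}$.

For (iii), suppose that $D(S_t)<2aN\cR$. By \eqref{few} and \eqref{ball}, Lemma \ref{screen} applies to $S_t$ and each $x\in V_8$, with $m=Cn^{8/5}\log n$ and therefore $r\le Cn^{4/5}\log n$. So, given the past, the probability that $t$ is an intrusion is at most
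\[
p=16N\cR\,2^{-\ell/r}\le\exp(-cn^{1/5}/\log n).
\]
By a union bound over sets of $\ell$ times, (iii) fails with probability at most
\[
(2Tp)^\ell\le\exp(-cn^{6/5}/\log n).
\]

\smallskip
\emph{Step 3: on these events, $V_9\subset S_{2T}$.} Suppose that $x\in V_9$ is red at time $2T$. By (ii), $Y_t=x$ for some $t\in[T,2T)$. The red walker of step $t$ started outside $V_8$, and $B(x,\ell)\subset V_8$. So, before stopping, it visited at least $\ell$ distinct vertices of $V_8$, all of them red in $S_t$. By (ii), each of these was blue at some time in $[0,T]$, and hence equals $Y_s$ for some $s<t$. By (i), these $\ell$ distinct times $s$ are intrusions, which contradicts (iii).

Since $S_{2T}$ has law $\pi$, this proves \eqref{goal}.
\end{proof}

\section{Proofs of Lemmas \ref{clean} and \ref{screen}}\label{seclem}

We prove the first assertion of each lemma. The second follows in the same way, because Lemma \ref{drift}, \eqref{supp} and \eqref{exit} are symmetric in the two colors.

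\begin{proof}[Proof of Lemma \ref{clean}]
Let $A=\{y\in S^*:g(y)<g(x)\}$, and move all the mass of $A$ to $x$:
\[
\sigma=\one_{S^*}-\one_A+|A|\,\one_x.
\]
Then $\sigma\ge0$ everywhere and $\sigma\le1$ off $x$. By hypothesis, for every state $S$,
\[
\langle\sigma-\one_S,g\rangle\ge\langle\sigma-\one_{S^*},g\rangle\ge\cR.
\]
So, as long as $x\notin S_t$, Lemma \ref{drift} applies and shows that $\|\one_{S_t}-\sigma\|^2$ has drift at most $-\cR$. This quantity lies in $[0,N^2\cR]$ by \eqref{mass}. By optional stopping, $\tau=\min\{t:x\in S_t\}$ satisfies $\E_S\tau\le N^2$ for every $S$. Hence $\P_S(\tau>2N^2)\le1/2$, and we iterate this bound $N$ times.
\end{proof}

\begin{proof}[Proof of Lemma \ref{screen}]
Let $u=u_\R$. It vanishes on $S$, and $Lu=\mu_\R-\nu_\R$. By \eqref{cs} and \eqref{mass}, $0\le u\le\cR$. On $B(x,\ell)$ we have $Lu\le0$, and $u$ is nonzero at no more than $m$ vertices.

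Suppose that $B(v,r)\subset B(x,\ell)$, and let $\varphi=(1-d(v,\cdot)/r)_+$, where $d$ is the graph distance. Expanding both sides edge by edge verifies the identity
\[
\cE(\varphi u)=\langle\varphi^2u,Lu\rangle+\sum_{yz}u(y)u(z)(\varphi(y)-\varphi(z))^2.
\]
The first term on the right is at most $0$. At most $2m$ edges contribute to the second, and they all lie in $B(v,r)$. Since $\varphi u$ vanishes on $S$, \eqref{cs} gives
\[
u(v)^2\le\cR\,\cE(\varphi u)\le\frac{2m\cR}{r^2}\max_{B(v,r)}u^2\le\frac14\max_{B(v,r)}u^2.
\]
Thus $M_j=\max_{B(x,jr)}u$ satisfies $M_j\le M_{j+1}/2$ whenever $(j+1)r\le\ell$. It follows that $M_1\le4\cR\,2^{-\ell/r}$, and $\nu_\R(x)=-Lu(x)\le4M_1$.
\end{proof}

\appendix

\section{Proofs of the statements in Section \ref{secgreen}}\label{greenproofs}

The \emph{cell} of a lattice point is the closed square of side $1/n$ centered there. Let $\U'$ be the set of points of $\U$ at distance at least $2/n$ from $\partial\U$. If the cell of $x$ meets $\U'$, then $x$ and its four lattice edges belong to $\U_n$.

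\begin{proof}[Proof of Lemma \ref{res}]
Choose $C_0$ so that $\U''=\{z\in\U:|\psi(z)|\le1-C_0/n\}\subset\U'$. Near $\partial\U$, the function $|\psi|$ is smooth with nonvanishing gradient. So, from any vertex near $\partial\U$, it decreases at rate at least $c$ along a segment of length $c$ in one of the four lattice directions. This segment stays in $\U$, and it enters $\U''$ after a bounded number of steps. Since $\|\one_x-\one_y\|\le1$ for neighbors, it suffices to treat pairs of vertices $x,y\in\U''$.

Choose $\zeta$ uniformly in the disc $\{|\zeta|\le1/2\}$. The preimage under $\psi$ of the broken line from $\psi(x)$ to $\zeta$ to $\psi(y)$ lies in $\U''$. The centers of the cells that it meets form a connected subgraph of $\U_n$, which contains a simple path from $x$ to $y$. In particular $\U_n$ is connected.

The segment from $\psi(x)$ to $\zeta$ passes within $C/n$ of $\psi(v)$ only if $\zeta$ lies in a sector with apex $\psi(x)$ and angle $O(1/(n|v-x|))$. So an edge $vv'$ lies on the path with probability
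\[
p_{vv'}\le\frac{C}{1+n|v-x|}+\frac{C}{1+n|v-y|},
\]
and $\sum_{vv'}p_{vv'}^2\le C\log n$. For any $f$,
\[
|f(x)-f(y)|\le\sum_{vv'}p_{vv'}|f(v)-f(v')|\le\bigl(C\log n\cdot\cE(f)\bigr)^{1/2}.
\]
Taking $f=L^{-1}(\one_x-\one_y)$ gives $\|\one_x-\one_y\|^2\le C\log n$.
\end{proof}

To prove Proposition \ref{green}, we first treat one convenient pair of sources. We then show that moving the sources has little effect.

\begin{lem}\label{reference}
Fix $M'>0$. For large $n$ there are probability measures $\mu'_\B,\mu'_\R$ on $V$, supported within $1/n$ of $\{h\ge M'\}$ and $\{h\le-M'\}$ respectively, whose Green function $g'$ has the following property: the oscillation of $g'-h$ on $V\cap\{|h|\le M'\}$ is $O(\sqrt{\log n/n})$.
\end{lem}

\begin{proof}
Choose a harmonic conjugate $\tilde h$ so that $h+i\tilde h$ maps $\U$ conformally onto the strip $\{|\operatorname{Im}z|<1/2\}$. Fix a smooth odd function $\chi$ which is the identity on $[0,M']$, concave on $[0,\infty)$ and constant on $[M'+1,\infty)$. Then $w=\chi(h)$ is smooth up to the boundary.

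Take a smooth probability density $\kappa\le3$ on $\mathbb R$, with $\kappa(s)=1$ for $|s|\le\frac12-\frac{2C_1}n$ and $\kappa(s)=0$ for $|s|\ge\frac12-\frac{C_1}n$. Define the vector field
\[
J=-\kappa(\tilde h)\nabla w.
\]
On $\{|h|\le M'+1\}$, the quantity $\frac12-|\tilde h|$ is comparable to the distance to $\partial\U$. So, for a large constant $C_1$, the field $J$ is supported in $\U'$, and we extend it by zero. It is bounded uniformly in $n$, and it equals $-\nabla w$ in $\U$ except within $O(1/n)$ of $\partial\U$. Since $h$ is harmonic and $\nabla h\perp\nabla\tilde h$,
\[
\operatorname{div}J=-\kappa(\tilde h)\,\chi''(h)\,|\nabla h|^2.
\]
Here $|\nabla h|^2$ is the Jacobian of $h+i\tilde h$. Therefore $\operatorname{div}J$ is a probability density on $\{h\ge M'\}$ minus a probability density on $\{h\le-M'\}$. Let $\mu'_\B(x)$ and $\mu'_\R(x)$ be the masses that these densities give to the cell of $x$.

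For lattice neighbors $x,y$, let $\theta(x,y)$ be the flux of $J$ from the cell of $x$ to the cell of $y$. It vanishes unless $xy$ is an edge of $\U_n$. By the divergence theorem, $\sum_{y\sim x}\theta(x,y)=Lg'(x)$. Put
\[
b(x,y)=\theta(x,y)-(w(x)-w(y)).
\]
On the $O(n)$ edges within $O(1/n)$ of $\partial\U$, we have $b=O(1/n)$. On all other edges, $b=O(1/n^2)$ by Taylor's theorem. Hence $\sum_{xy}b(x,y)^2=O(1/n)$.

The function $f=g'-w$ satisfies $Lf(x)=\sum_{y\sim x}b(x,y)$, so $\cE(f)=\sum_{xy}(f(x)-f(y))\,b(x,y)$. By Cauchy--Schwarz, $\cE(f)=O(1/n)$. Now \eqref{cs} and Lemma \ref{res} give $\osc f=O(\sqrt{\log n/n})$, and $w=h$ on $\{|h|\le M'\}$.
\end{proof}

\begin{lem}\label{move}
Fix a sufficiently small $\rho>0$ and $0<\delta<\rho/4$, and let $n$ be large. Let $x,y$ be vertices at distance at least $2\rho$ from $x_\B$, and let $f=L^{-1}(\one_x-\one_y)$. Then, for all vertices $v,v'$ within $\delta$ of $x_\B$,
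\[
|f(v)-f(v')|\le\frac9{\log(\rho/2\delta)}.
\]
The same holds with $x_\R$ in place of $x_\B$.
\end{lem}

\begin{proof}
Assume that $t=f(v)-f(v')>0$, and let $\bar f$ be $f$ truncated to the interval $[f(v'),f(v)]$. Comparing edge by edge,
\[
\cE(\bar f)\le\langle\bar f,Lf\rangle=\bar f(x)-\bar f(y)\le t.
\]
For each integer $j\in[2\delta n,\rho n]$, consider the axis-parallel square of side $2j/n$ centered at a fixed lattice point nearest to $x_\B$. At these scales $\partial\U$ is $C^1$-close to a line through the center. It therefore crosses the boundary of the square exactly twice, and that boundary meets $\U$ in a single arc. The vertices on this arc form a path $P_j$ in $\U_n$ with at most $8j$ edges.

The function $f$ is harmonic at the vertices inside the square, and these include $v$ and $v'$. By the maximum principle, $\max_{P_j}f\ge f(v)$ and $\min_{P_j}f\le f(v')$. So the edges of $P_j$ contribute at least $t^2/(8j)$ to $\cE(\bar f)$. The paths are disjoint, and hence $t^2\sum_j1/(8j)\le t$. Finally, $\sum_j1/j\to\log(\rho/2\delta)$ as $n\to\infty$.
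\end{proof}

\begin{proof}[Proof of Proposition \ref{green}]
Choose $\rho$ as in Lemma \ref{move}, so small that $h>M+1$ within $2\rho$ of $x_\B$ and $h<-M-1$ within $2\rho$ of $x_\R$. Next choose $\delta_0<\rho/4$ with $18/\log(\rho/2\delta_0)\le\eta/2$. Then choose $M'\ge M+1$ so that $\{h\ge M'\}$ and $\{h\le-M'\}$ lie within $\delta_0/2$ of $x_\B$ and $x_\R$ respectively. Let $\mu'_\B,\mu'_\R,g'$ be given by Lemma \ref{reference}.

Take vertices $x,y$ in $\{|h|\le M+1\}$, and let $f=L^{-1}(\one_x-\one_y)$. By the symmetry of $L$ and Lemma \ref{move},
\[
(g-g')(x)-(g-g')(y)=\langle f,\mu_\B-\mu'_\B\rangle-\langle f,\mu_\R-\mu'_\R\rangle\le\eta/2.
\]
Together with Lemma \ref{reference}, this shows that for large $n$ we can normalize $g$ so that $|g-h|\le\eta$ on $V\cap\{|h|\le M+1\}$.

On $V\cap\{h>M+1\}$ we have $Lg\ge0$. For large $n$, the outer neighbors of this set satisfy $M\le h\le M+1$. By the minimum principle, $g\ge M-\eta$ on this set. Similarly $g\le-M+\eta$ on $V\cap\{h<-M-1\}$.
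\end{proof}

\section{Uniqueness of the stationary distribution}\label{unique}

Uniqueness is asserted in \cite{GP} with a reference to the cylinder case \cite{GLPP}. For completeness we adapt the argument of \cite{GLPP} to $\U_n$, for small $\delta_0$ and large $n$.

It suffices to find a state $A$ such that $A$ and $V\setminus A$ are connected and contain the supports of $\mu_\B$ and $\mu_\R$ respectively. Indeed, from any $S\ne A$, with positive probability $X_0\in A$ and $Y_0\notin A$. This decreases $|S\triangle A|$, so $A$ is accessible from every state.

Let $\beta=\beta(\alpha)$, and fix a closed axis-parallel square $Q\subset\U$ centered on the curve $\{h=\beta\}$. Take it so small that the sets $O^\pm=\{z\in\U\setminus Q:\pm(h(z)-\beta)>0\}$ are connected, and that $h-\beta$ has opposite signs at two opposite corners $q^+,q^-$, labeled by that sign.

For large $n$, the lattice points of any fixed compact subset of $O^+$ lie in a single component of $V\cap O^+$. So one component $A^+$ contains all but $o(n^2)$ of the vertices in $O^+$. Straight lattice paths lead into a fixed compact subset of $O^+$ from every vertex near $x_\B$ (see the proof of Lemma \ref{res}), and from the corner of $V\cap Q$ near $q^+$. Hence $A^+$ contains the support of $\mu_\B$ and is adjacent to that corner. Define $A^-$ likewise.

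The graph $V\setminus Q$ is connected, since paths can be rerouted around $Q$. We may therefore attach its $o(n^2)$ remaining vertices one at a time to $A^+$ or $A^-$, keeping both sets connected. Comparing areas gives $|A^+|<k<|A^+|+|V\cap Q|$. List $V\cap Q$ row by row, from the corner near $q^+$ to the corner near $q^-$. Adding the first $k-|A^+|$ vertices of this list to $A^+$ produces the required state $A$.

\end{document}
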